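\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
                  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{{\cal O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\one}{{\bf 1}}
\newcommand{\Lip}{\mbox{$\ell ip$}}
\begin{document}
\begin{center}
{\Large \bf Smoothness of Conveniently H\"{o}lder Homomorphisms\\[2mm]
by Finite Differences}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.\/}
Gl\"{o}ckner proved that a homomorphism between Lie groups of convenient
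calculus is smooth as soon as it sends smooth curves to H\"{o}lder curves of a
fixed exponent~$\alpha$. We give a short proof in which the homomorphism is
never differentiated. A group-theoretic factorization shows that the $k$th
differences of the image of a smooth curve are $\cO(h^{k\alpha/4})$ for
every~$k$, and smoothness is then read off from Fourier coefficients.\\[3mm]
{\footnotesize
{\bf AMS Subject Classification.}
22E65 (main), 26E15, 46T20, 58C20.\\[3mm]
{\bf Keywords and Phrases.}
Automatic smoothness, infinite-dimensional Lie group, convenient calculus,
H\"{o}lder curve, finite difference, Host--Kra cube.}

\section*{Introduction}
Milnor asked in 1982 whether continuity forces a homomorphism of
infinite-dimensional Lie groups to be smooth~\cite{Mil}. Gl\"{o}ckner obtained
two positive answers under H\"{o}lder hypotheses, one in the Michal--Bastiani
calculus~\cite{HOL} and one in the convenient calculus~\cite{CON}.
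This note gives a new proof of the second (Theorem~\ref{main}):\\[3mm]
{\bf Main Theorem} (Gl\"{o}ckner \cite{CON}){\bf .}
{\em Suppose that a homomorphism $f\colon G\to H$ of convenient Lie groups is
conveniently H\"{o}lder. Then $f$ is conveniently smooth. This applies, in
particular, to all $\Lip^0$-homomorphisms.}\\[3mm]
The hypothesis means that, for some $\alpha\in\;]0,1]$, the image under $f$ of
each smooth curve is locally H\"{o}lder of exponent~$\alpha$. The case
$\alpha=1$ is the $\Lip^0$-property.\\[3mm]
{\bf Strategy of proof.}
The only earlier proof known to us is that of~\cite{CON}. It raises the
exponent above~$\frac12$ by iteration, obtains a candidate for the derivative
at~$1$ from a series, and shows that the candidate is well defined, linear,
bounded and indeed a derivative. Smoothness is then deduced by means of
several notions of pointwise differentiability and an induction over tangent
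maps. None of these steps occurs here. Instead, we fix a smooth
curve~$\gamma$ and bound the differences of $f\circ\gamma$ of every order
directly. The bound $h^{k\alpha/4}$ for the $k$th difference is poor, but its
exponent tends to infinity with~$k$, and this is all that smoothness requires.
We use nothing from~\cite{CON} or~\cite{HOL}. Apart from elementary analysis,
the proof rests on the basic facts stated in Section~\ref{secprel}.\\[3mm]
{\bf The core idea.}
Here is an informal account of the case $k=2$, with charts suppressed. Write
\[
\gamma(t)=x_0,\qquad \gamma(t+h)=x_0x_1,\qquad \gamma(t+2h)=x_0x_1x_1x_2\,.
\]
Then $x_1$ has size $h$ and $x_2$ has size~$h^2$. The homomorphism $f$
preserves the three products, and it changes the two sizes to $\ve$ and
$\ve^2$, where $\ve$ is a fixed power of~$h$. Thus $f(x_1)=\ve b_1$ and
$f(x_2)=\ve^2b_2$ with $b_1,b_2$ bounded. Now consider the product in~$H$
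\[
\Psi(s_1,s_2):=f(x_0)\cdot(s_2b_1)\cdot(s_1b_1)\cdot(s_1s_2b_2)\,.
\]
It is smooth in all of its ingredients, and its values at the corners of
$[0,\ve]^2$ are $f(\gamma(t))$, $f(\gamma(t+h))$ (twice) and
$f(\gamma(t+2h))$. So the second difference of $f\circ\gamma$ is a mixed
difference of a smooth map, and hence $\cO(\ve^2)$. A $k$-dimensional cube
in place of the square gives $\cO(\ve^k)$, with the same~$\ve$.\\[3mm]
{\bf Sources of the ideas.}
The observation that $f$ turns a group-theoretic second difference of size
$h^2$ into one of size $h^{2\alpha}$ is Gl\"{o}ckner's, and it drives both
\cite{CON} and~\cite{HOL}. The factorization in Lemma~\ref{factor} is a smooth
version of the face decomposition of Host--Kra cubes (see
\cite[App.\,E]{GaT}, \cite[App.\,A]{GMV}); Bertram~\cite{Ber} decomposes
higher order tangent groups in the same manner. Lemma~\ref{hoelder} is a weak
form of \cite[La.\,2.9]{CON}, and the curve in its proof is of the kind used by
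Boman~\cite{Bom} and in the General Curve Lemma \cite[12.2]{KaM}.
Lemma~\ref{fourier} is classical (cf.\ \cite[Ch.\,II]{Zyg}). For earlier uses of
finite differences in convenient calculus, see \cite{FaK} and~\cite{Rai}.
What we believe to be new is the transport of cubes of all dimensions
through~$f$, and the resulting proof.\\[3mm]
{\bf Organization of the paper.}
Section~\ref{secprel} fixes the setting. Sections~\ref{secdiff}--\ref{sechoel}
contain four short lemmas, which are combined in Section~\ref{secmain}.

\section{Preliminaries}\label{secprel}
Our reference for convenient calculus is~\cite{KaM}. All vector spaces are
real, and $E^*$ denotes the space of continuous linear functionals on~$E$.

\begin{numba}
A {\em convenient vector space\/} is a Mackey complete Hausdorff locally convex
space. Its {\em $c^\infty$-topology\/} is the final topology for its smooth
curves. Manifolds are glued from $c^\infty$-open subsets of such spaces and
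also carry the final topology for their smooth curves. The words ``open'' and
``continuous'' refer to these topologies, except when we speak of linear
functionals or seminorms. A map is {\em smooth\/} if it takes smooth curves to
smooth curves; smooth maps are therefore continuous. A {\em convenient Lie
group\/} $G$ is a manifold with smooth group operations
\cite[\S27, \S36]{KaM}. We write $L(G)$ for its modelling space. A chart
$\phi$ is {\em centred at\/} $x$ if $\phi(x)=0$.
\end{numba}

\begin{numba}
Sequences need only be defined for large~$n$. Given reals $\delta_n>0$, we write
$y_n=\cO(\delta_n)$ if $(y_n/\delta_n)_n$ is bounded. We say that $y_n$ is
{\em Mackey convergent\/} to~$y$ if $y_n-y=\cO(\delta_n)$ for some
$\delta_n\to0$. In finite products this can be checked componentwise, and in
$\R$ it is ordinary convergence.
\end{numba}

\begin{numba}\label{facts}
We need four standard facts about a convenient vector space~$E$.
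\begin{itemize}
\item[(a)]
A subset of $E$ is bounded if every $\lambda\in E^*$ is bounded on it
\cite[Thm.\,3.18]{Rud}. Hence $y_n=\cO(\delta_n)$ holds if
$\lambda(y_n)=\cO(\delta_n)$ for each $\lambda\in E^*$.
\item[(b)]
A curve $c\colon\R\to E$ is smooth if $\lambda\circ c$ is smooth for each
$\lambda\in E^*$ \cite[Thm.\,2.14]{KaM}.
\item[(c)]
Mackey convergent sequences converge in the $c^\infty$-topology
\cite[Thm.\,2.13]{KaM}.
\item[(d)]
The directional derivatives of a smooth real-valued function on an open
subset of~$E$ exist and are smooth \cite[Thm.\,3.18]{KaM}.
\end{itemize}
\end{numba}

\begin{numba}\label{defh}
Let $\alpha\in\;]0,1]$. A map $f\colon G\to H$ is called $h_\alpha$ if, for each
smooth curve $\gamma\colon\R\to G$, the curve $f\circ\gamma$ is continuous and
has the following property. For each $t_0\in\R$ there is a chart $\psi$ around
$f(\gamma(t_0))$ such that, for every continuous seminorm $q$ on $L(H)$,
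\[
q\big(\psi(f(\gamma(t)))-\psi(f(\gamma(t')))\big)\;\leq\; C_q\,|t-t'|^\alpha
\]
for some constant $C_q$ and all $t,t'$ in a neighbourhood of~$t_0$, which may
depend on~$q$ (cf.\ \cite[\S2]{CON}). Subtracting a constant, we can take $\psi$
centred at $f(\gamma(t_0))$. We shall not need to know that the property is
independent of the chart. {\em Conveniently H\"{o}lder\/} means $h_\alpha$ for
some~$\alpha$, and $\Lip^0$ means~$h_1$.
\end{numba}

\begin{numba}\label{periodic}
Let $I$ be an open interval and $t_*\in I$. A cut-off function yields a smooth
$2\pi$-periodic map $\chi\colon\R\to I$ with $\chi(t)=t$ near~$t_*$. So any smooth
curve $\gamma$ defined on~$I$ agrees near $t_*$ with a smooth $2\pi$-periodic
curve having its values in $\gamma(I)$, namely $\gamma\circ\chi$.
\end{numba}

\section{Two lemmas on finite differences}\label{secdiff}
For $k\in\N$, let $[k]:=\{1,\ldots,k\}$. The vertices of the cube $[0,1]^k$ are
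the indicator vectors $\one_T$ of the sets $T\sub[k]$. The $k$th difference of a
function $v\colon\R\to\R$ is
\[
\Delta_h^kv(t):=\sum_{T\sub[k]}(-1)^{k-|T|}\,v(t+|T|h)\,.
\]

\begin{la}\label{fourier}
Let $v\colon\R\to\R$ be continuous and $2\pi$-periodic, and let $\beta>0$. If
$\|\Delta_h^kv\|_\infty=\cO(h^{k\beta})$ as $h\to0^+$, for each $k\in\N$, then
$v$ is smooth.
\end{la}
\begin{proof}
The $m$th Fourier coefficient of $\Delta^k_hv$ is
$(e^{imh}-1)^k\,\widehat v(m)$. Taking $h=\pi/|m|$, we get
$2^k|\widehat v(m)|\leq\|\Delta^k_hv\|_\infty=\cO(|m|^{-k\beta})$ as
$|m|\to\infty$. As $k$ is arbitrary, $\widehat v$ decreases faster than any
power of~$|m|$, and so $v$ is smooth.
\end{proof}

The next lemma will be applied once in $G$ and once in~$H$.

\begin{la}\label{mixed}
Let $E$ be a convenient vector space and $\Phi\colon W\to\R$ be smooth, where
$W\sub E\times\R^k$ is an open neighbourhood of $(p,0)$. If $p_n$ is Mackey
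convergent to~$p$ and $0<\ve_n\to0$, then $\{p_n\}\times[0,\ve_n]^k\sub W$ for
large~$n$, and
\[
\sum_{T\sub[k]}(-1)^{k-|T|}\,\Phi(p_n,\ve_n\one_T)\;=\;\cO(\ve_n^k)\,.
\]
\end{la}
\begin{proof}
For every choice of points $\xi_n\in[0,\ve_n]^k$, we have $(p_n,\xi_n)\to(p,0)$
in the $c^\infty$-topology, by {\bf\ref{facts}}\,(c). This implies the first
assertion. By the Mean Value Theorem, applied in each of the $k$ real
variables in turn, the sum equals
$\ve_n^k\,\partial_k\cdots\partial_1\Phi(p_n,\xi_n)$ for some
$\xi_n\in[0,\ve_n]^k$. The derivative is continuous by {\bf\ref{facts}}\,(d), so
its values at $(p_n,\xi_n)$ converge and are therefore bounded.
\end{proof}

\section{Factorizing a smooth curve over a cube}\label{secfac}
We now extend the elements $x_0,x_1,x_2$ of the Introduction to all orders.

\begin{la}\label{factor}
Let $\gamma\colon\R\to G$ be a smooth curve in a convenient Lie group, and
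$k\in\N$. There are maps $x_S\colon\R^2\to G$ for $S\sub[k]$, and an ordering of
these sets~$S$ in which all products are to be taken, such that:
\begin{itemize}
\item[\rm(a)]
$\gamma(t+|T|h)=\prod_{S\sub T}x_S(t,h)$ for all $T\sub[k]$ and $t,h\in\R$.
In particular, $x_\emptyset(t,h)=\gamma(t)$.
\item[\rm(b)]
If $S\neq\emptyset$, $t_n\to t_0$ and $0<h_n\to0$, then
$\phi(x_S(t_n,h_n))=\cO(h_n^{|S|})$ for every chart $\phi$ centred at~$1$.
\end{itemize}
\end{la}
\begin{proof}
Given a smooth map $\theta\colon\R\times\R^k\to G$ of the variables
$(t,s_1,\ldots,s_k)$, let $\theta_i$ arise from $\theta$ by setting $s_i=0$. In the
splitting
\[
\theta=\theta_i\cdot(\theta_i^{-1}\theta)\,,
\]
the first factor is independent of~$s_i$, and the second equals $1$ when
$s_i=0$. If $\theta$ has either of these two properties with respect to another
variable~$s_j$, then both factors inherit it.

Split $\gamma(t+s_1+\cdots+s_k)$ with respect to~$s_1$, then split both factors
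with respect to~$s_2$, and so on. After $k$ rounds there are $2^k$ smooth
factors. Label each by the set $S$ of rounds in which the second factor was
taken. This gives an ordered product
\[
\gamma(t+s_1+\cdots+s_k)=\prod_{S\sub[k]}\Gamma_S(t,s)\,,
\]
where $\Gamma_S$ depends only on $t$ and $(s_i)_{i\in S}$, and
$\Gamma_S(t,s)=1$ if $s_i=0$ for some $i\in S$. Put
$x_S(t,h):=\Gamma_S(t,h\one_S)$. Then $\Gamma_S(t,h\one_T)$ equals $x_S(t,h)$ if
$S\sub T$, and equals $1$ otherwise. This proves~(a).

For (b), note that $\Gamma_S(t_0,0)=1$. Given $\lambda\in L(G)^*$, apply
Lemma~\ref{mixed} near $(t_0,0)$ to $\lambda\circ\phi\circ\Gamma_S$, viewed as a
function of $t$ and the $|S|$ variables $(s_i)_{i\in S}$. Only the vertex
$h_n\one_S$ contributes to the sum, so
$\lambda(\phi(x_S(t_n,h_n)))=\cO(h_n^{|S|})$. Now use {\bf\ref{facts}}\,(a).
\end{proof}

\section{The H\"{o}lder condition along a sequence}\label{sechoel}
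The $h_\alpha$-property concerns curves, whereas we shall have to estimate $f$
on sequences. We therefore run a curve through the sequence. Since a loss in
the exponent is harmless for us, one explicit curve suffices.

\begin{la}\label{hoelder}
Let $f\colon G\to H$ be an $h_\alpha$-map between convenient Lie groups with
$f(1)=1$, and let $\phi$ be a chart of $G$ centred at~$1$. Suppose that
$0<\tau_n\leq2^{-n^2}$ and that $x_n\in G$ satisfy $\phi(x_n)=\cO(\tau_n^2)$.
Then $\psi(f(x_n))=\cO(\tau_n^\alpha)$ for some chart $\psi$ of $H$ centred
at~$1$.
\end{la}
\begin{proof}
Write $\phi(x_n)=\tau_n^2a_n$ for large~$n$, with a bounded sequence
$(a_n)_{n\geq1}$. Choose a smooth function $\rho\colon\R\to\R$ with support in
$]{-\frac14},\frac12[$ such that $\rho(r)=r$ on $[0,\frac14]$, and set
\[
c(t):=\sum_{n=1}^\infty 2^{-n}\rho(2^nt-1)\,\tau_na_n\,.
\]
The summands are supported in the pairwise disjoint intervals
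$]\frac34 2^{-n},\frac32 2^{-n}[$. For $\lambda\in L(G)^*$ and $j\geq0$, the $j$th
derivative of the $n$th summand of $\lambda\circ c$ is $\cO(2^{jn-n^2})$,
uniformly in~$t$. Thus $\lambda\circ c$ is smooth, and hence so is~$c$, by
{\bf\ref{facts}}\,(b). For large~$n$ we have $2^n\tau_n\leq\frac14$, whence
\[
c(0)=c(2^{-n})=0\qquad\mbox{and}\qquad c(2^{-n}+\tau_n)=\tau_n^2a_n=\phi(x_n)\,.
\]
By {\bf\ref{periodic}}, some smooth curve $\eta\colon\R\to G$ agrees with
$\phi^{-1}\circ c$ near~$0$. Let $\psi$ be the chart centred at $f(\eta(0))=1$
which {\bf\ref{defh}} provides for $\eta$ at~$0$. Then, for large~$n$,
\[
\psi(f(x_n))=\psi\big(f(\eta(2^{-n}+\tau_n))\big)-\psi\big(f(\eta(2^{-n}))\big)\,,
\]
and the right hand side is $\cO(\tau_n^\alpha)$ in each continuous seminorm.
\end{proof}

\section{Smoothness of the homomorphism}\label{secmain}
It remains to carry the factorization from $G$ to $H$ and to reassemble it
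there.

\begin{thm}\label{main}
Let $\alpha\in\;]0,1]$. Every $h_\alpha$-homomorphism $f\colon G\to H$ of
convenient Lie groups is smooth.
\end{thm}
\begin{proof}
Given a smooth curve $\gamma\colon\R\to G$ and $t_*\in\R$, we must show that
$f\circ\gamma$ is smooth near~$t_*$.

\begin{numba}{\bf Reduction to an estimate.}
Let $\kappa\colon V\to L(H)$ be a chart around $f(\gamma(t_*))$. Since
$f\circ\gamma$ is continuous, {\bf\ref{periodic}} allows us to assume that
$\gamma$ is $2\pi$-periodic and $f(\gamma(\R))\sub V$. Fix $\lambda\in L(H)^*$ and
set
\[
u:=\lambda\circ\kappa\,,\qquad v:=u\circ f\circ\gamma\,.
\]
By {\bf\ref{facts}}\,(b), it is enough to prove that the continuous periodic
function $v$ is smooth. By Lemma~\ref{fourier}, this follows if
$\|\Delta^k_hv\|_\infty=\cO(h^{k\alpha/4})$ as $h\to0^+$, for each $k\in\N$.

Suppose that the estimate fails for some~$k$. Then there are $t_n\in[0,2\pi]$
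and $0<h_n\to0$ such that
\begin{equation}\label{fail}
\ve_n^{-k}\,\big|\Delta^k_{h_n}v(t_n)\big|\to\infty\,,\qquad
\mbox{where}\quad\ve_n:=h_n^{\alpha/4}.
\end{equation}
Passing to a subsequence, we may assume that $h_n\leq4^{-n^2}$ and
$|t_n-t_0|\leq\frac1n$ for some~$t_0$.
\end{numba}

\begin{numba}{\bf The images of the factors.}
With $x_S$ as in Lemma~\ref{factor}, put $y_{S,n}:=f(x_S(t_n,h_n))$. Because
$f$ is a homomorphism, Lemma~\ref{factor}\,(a) gives
\begin{equation}\label{prod}
v(t_n+|T|h_n)=u\Big(\prod_{S\sub T}y_{S,n}\Big)\qquad\mbox{for all $T\sub[k]$.}
\end{equation}
If $S\neq\emptyset$, then Lemma~\ref{factor}\,(b) lets us apply
Lemma~\ref{hoelder} to the sequence $x_S(t_n,h_n)$, with
$\tau_n:=h_n^{|S|/2}\leq2^{-n^2}$. We obtain a chart $\psi_S$ centred at~$1$ such
that
\[
\psi_S(y_{S,n})=\cO(\tau_n^\alpha)=\cO(\ve_n^{2|S|})\,.
\]
For $S=\emptyset$ we have $y_{\emptyset,n}=f(\gamma(t_n))$, and {\bf\ref{defh}}
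provides a chart $\psi_\emptyset$ centred at $f(\gamma(t_0))$ such that
$\psi_\emptyset(y_{\emptyset,n})=\cO(n^{-\alpha})$. In either case,
\[
b_{S,n}:=\ve_n^{-|S|}\,\psi_S(y_{S,n})
\]
is Mackey convergent to~$0$. Hence so is $b_n:=(b_{S,n})_{S\sub[k]}$ in
$E:=L(H)^{2^k}$.
\end{numba}

\begin{numba}{\bf Smooth interpolation.}
For $s\in\R^k$ write $s^S:=\prod_{i\in S}s_i$, with $s^\emptyset:=1$. For
$b=(b_S)_{S\sub[k]}\in E$, define
\[
\Psi(b,s):=u\Big(\prod_{S\sub[k]}\psi_S^{-1}(s^S\,b_S)\Big)\,.
\]
At $(b,s)=(0,0)$, the product equals $f(\gamma(t_0))\in V$. So $\Psi$ is defined
and smooth on an open neighbourhood of $(0,0)$ in $E\times\R^k$, being composed
of smooth maps.

At $(b,s)=(b_n,\ve_n\one_T)$, the factor with index $S$ is
$\psi_S^{-1}(\ve_n^{|S|}b_{S,n})=y_{S,n}$ if $S\sub T$. Otherwise $S\neq\emptyset$
and $s^S=0$, and the factor is $\psi_S^{-1}(0)=1$. By~(\ref{prod}), therefore,
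$\Psi(b_n,\ve_n\one_T)=v(t_n+|T|h_n)$ for large~$n$. Lemma~\ref{mixed} now yields
\[
\Delta^k_{h_n}v(t_n)=\sum_{T\sub[k]}(-1)^{k-|T|}\,\Psi(b_n,\ve_n\one_T)
=\cO(\ve_n^k)\,.
\]
\end{numba}
This contradicts~(\ref{fail}), and the theorem is proved.
\end{proof}

\end{document}
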